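# A telescoping proof of Fischer's theorem on Gelfand–Tsetlin tree sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer proved that, for every sequence of trees, the signed number of Gelfand–Tsetlin tree sequences is $\prod_{i<j}(k_j-k_i+j-i)/(j-i)$. We give a self-contained proof in under a page. The sum over the edge labels of a tree telescopes, exactly one term survives, and the sign of that term is, by definition, the sign of the tree. The proof uses no determinants, involutions or transformations of trees, and it does not assume the enumeration of ordinary Gelfand–Tsetlin patterns.

## 1. The theorem

The following definitions are Fischer's [3, §2].

An *$n$-tree* $T$ is a tree with vertices $1,\dots,n$ and directed edges numbered $1,\dots,n-1$. We write $p_j\to q_j$ for edge $j$. Choose a root $r$, and let $v_j$ be the endpoint of edge $j$ that is farther from $r$. Then $(r,v_1,\dots,v_{n-1})$ is a permutation of $1,\dots,n$, and the *sign* of $T$ is

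$$
\operatorname{sgn}T=(-1)^{\#\{j\,:\,v_j=p_j\}}\,\operatorname{sgn}(r,v_1,\dots,v_{n-1}). \tag{1}
$$

The exponent counts the edges that point towards the root. The sign does not depend on the root; we will not need to assume this.

Let $x\in\mathbb Z^n$ be a labeling of the vertices. A labeling $y\in\mathbb Z^{n-1}$ of the edges is *admissible* for $(T,x)$, written $y\prec_T x$, if

$$
\min(x_{p_j},x_{q_j})\le y_j<\max(x_{p_j},x_{q_j})\qquad\text{for all } j.
$$

Let $\operatorname{inv}(T,x)$ be the number of edges $j$ with $x_{p_j}>x_{q_j}$.

Let $\mathcal T=(T_1,\dots,T_n)$, where $T_m$ is an $m$-tree. A *Gelfand–Tsetlin tree sequence* for $(\mathcal T,x)$ is a chain

$$
x^{(1)}\prec_{T_2}x^{(2)}\prec_{T_3}\cdots\prec_{T_n}x^{(n)}=x,\qquad x^{(m)}\in\mathbb Z^m .
$$

Its sign is $\prod_{m=1}^n(-1)^{\operatorname{inv}(T_m,x^{(m)})}\operatorname{sgn}T_m$. Let $L(\mathcal T,x)$ be the sum of the signs of all such chains, and put

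$$
V_n(x)=\prod_{1\le i<j\le n}\frac{x_j-x_i}{j-i}.
$$

**Theorem** (Fischer [3, Theorem 1]). *For every $n\ge1$, every $\mathcal T=(T_1,\dots,T_n)$ and every $x\in\mathbb Z^n$,*

$$
L(\mathcal T,x)=V_n(x).
$$

Fischer records each labeling in the shifted form $x^{(m)}_i-i$. Setting $x_i=k_i+i$ gives exactly her statement, with the product $\prod_{i<j}(k_j-k_i+j-i)/(j-i)$. The labels may be negative, repeated, and in any order.

## 2. Previous work and what is new

When every $T_m$ is the path $1\to2\to\cdots\to m$ and $x$ is increasing, the theorem is the classical count of Gelfand–Tsetlin patterns. Cohn, Larsen and Propp give a short proof of that case [1, Proposition 2.1]. Fischer treated paths with arbitrary $x$ in [2, §5]. For arbitrary trees I know of two earlier proofs.

**Fischer's proof** [3, §§3–4] was designed to explain properties of the formula combinatorially. It has five steps:

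1. $L$ is invariant under reversing an edge and under sliding one edge along another. This uses a case analysis and sign-reversing involutions.
2. These moves connect all $n$-trees.
3. $L$ is antisymmetric. This is proved in a simultaneous induction with steps 1 and 2.
4. $L$ is a polynomial of degree at most $n-1$ in each variable. This uses a combinatorial model for its iterated differences on a special tree sequence.
5. The polynomial is identified from its zeros, its degree and one value.

**Inoue's proof** [6, §4] is part of a study of generalized patterns, which also covers graphs that are not trees. It refines the count according to the entries in each row and reduces it to a determinant. That determinant is evaluated by processing the vertices of the tree in postorder.

**What is new** here is the proof for arbitrary trees. We write $V_{n-1}(y)$ as a mixed difference of $V_n(c,y)$, where $c$ is free, and then *take $c$ to be the label of the root*. With this choice the sum over any tree telescopes to a single term, whose sign is the expression (1).

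The technique has precedents. Fulmek [5] counts symmetric Gelfand–Tsetlin patterns by telescoping a mixed difference, choosing a free argument so that one term survives. There the interlacing is the ordinary one, and the difference identities are proved with determinants. Fischer and Konvalinka [4, Problem 4] give a bijective form of telescoping over a box, with a free "constant of integration". In particular, I do not claim the identity in Lemma 1 as new. We prove it by the familiar argument from zeros and degree.

## 3. The proof

A function is *antisymmetric* if it changes sign whenever two arguments are exchanged. Such a function vanishes when two arguments are equal. The polynomial $V_n$ is antisymmetric, has total degree $\binom n2$, and satisfies $V_n(1,\dots,n)=1$.

Let $n\ge2$ and $y=(y_1,\dots,y_{n-1})$. Define

$$
\Delta_jf=f(\dots,y_j+1,\dots)-f(\dots,y_j,\dots),\qquad D=\Delta_1\cdots\Delta_{n-1}.
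$$

These operators act only on the variables $y_j$.

**Lemma 1.** *For every $c$, we have $DV_n(c,y)=V_{n-1}(y)$.*

*Proof.* The polynomial $DV_n(c,y)\in\mathbb Q[c,y]$ is antisymmetric in $y$, because $D$ treats the $y_j$ symmetrically. It is therefore divisible by every $y_j-y_i$ with $i<j$, and so by $V_{n-1}(y)$. Each $\Delta_j$ lowers the total degree, so $DV_n(c,y)$ has total degree at most $\binom n2-(n-1)=\binom{n-1}2$. Hence the quotient is a constant.

To find the constant, set $c=1$ and $y=(1,\dots,n-1)$, so that $V_{n-1}(y)=1$. Then $DV_n(c,y)$ is a signed sum of the values $V_n(1,u_1,\dots,u_{n-1})$ with $u_j\in\{j,j+1\}$. A nonzero term has distinct arguments, which forces $u_1=2$, then $u_2=3$, and so on. This term is $+V_n(1,\dots,n)=1$. ∎

**Lemma 2.** *Let $T$ be an $n$-tree with root $r$, and let $F:\mathbb Z^n\to\mathbb Q$ be antisymmetric. For every $x\in\mathbb Z^n$,*

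$$
(-1)^{\operatorname{inv}(T,x)}\sum_{y\prec_T x}DF(x_r,y)=\operatorname{sgn}T\cdot F(x).
$$

*Proof.* For any integers $a,b$ and any function $g$,

$$
\sum_{\min(a,b)\le t<\max(a,b)}\bigl(g(t+1)-g(t)\bigr)=\pm\bigl(g(b)-g(a)\bigr),
$$

with the minus sign when $a>b$. Apply this in each variable $y_j$, with $a=x_{p_j}$ and $b=x_{q_j}$. The signs $\pm$ multiply to $(-1)^{\operatorname{inv}(T,x)}$, so the left side of the lemma equals

$$
\sum_{u_1\in\{p_1,q_1\}}\cdots\sum_{u_{n-1}\in\{p_{n-1},q_{n-1}\}}(-1)^{\#\{j\,:\,u_j=p_j\}}\,F(x_r,x_{u_1},\dots,x_{u_{n-1}}). \tag{2}
$$

In each term, every edge $j$ chooses one of its endpoints $u_j$. The term vanishes unless $r,u_1,\dots,u_{n-1}$ are distinct.

Distinctness forces $u_j=v_j$ for all $j$, by induction on the distance from the root. Indeed, the near endpoint of edge $j$ is already taken: it is either $r$ or the far endpoint of the preceding edge on the path from $r$. So (2) reduces to the single term

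$$
(-1)^{\#\{j\,:\,v_j=p_j\}}\,F(x_r,x_{v_1},\dots,x_{v_{n-1}}).
$$

By antisymmetry and (1), this is $\operatorname{sgn}T\cdot F(x)$. ∎

*Proof of the theorem.* For $n=1$ both sides are $1$. Let $n\ge2$, let $T=T_n$ have root $r$, and put $\mathcal T'=(T_1,\dots,T_{n-1})$. Grouping the chains by $y=x^{(n-1)}$ gives

$$
L(\mathcal T,x)=\operatorname{sgn}T\cdot(-1)^{\operatorname{inv}(T,x)}\sum_{y\prec_Tx}L(\mathcal T',y). \tag{3}
$$

By induction and Lemma 1, $L(\mathcal T',y)=V_{n-1}(y)=DV_n(x_r,y)$. Lemma 2 now gives

$$
L(\mathcal T,x)=(\operatorname{sgn}T)^2\,V_n(x)=V_n(x).\qquad∎
$$

The proof is complete. Nothing below is needed for it.

## 4. Remarks and comparison

**An example.** Let $T$ have first edge $3\to1$, second edge $1\to2$, and root $1$. Then (2) reads

$$
F(x_1,x_1,x_2)-F(x_1,x_1,x_1)-F(x_1,x_3,x_2)+F(x_1,x_3,x_1)=F(x_1,x_2,x_3).
$$

This agrees with $\operatorname{sgn}T=(-1)\cdot\operatorname{sgn}(1,3,2)=1$.

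**Independence of the root.** For any choice of root, the two lemmas with $x=(1,\dots,n)$ give

$$
\operatorname{sgn}T=(-1)^{\operatorname{inv}(T,x)}\sum_{y\prec_Tx}V_{n-1}(y).
$$

The right side does not involve the root, so (1) is independent of it. This is checked separately in [3].

**Comparison with Fischer's proof.** Lemma 1 is an argument of the same kind and size as her step 5 alone. It is applied to an explicit polynomial, for which antisymmetry and the degree bound are immediate. Her steps 1–4, which contain nearly all the work, are replaced by Lemma 2. The present proof does not produce her explicit involutions.

**Comparison with determinant proofs.** Unlike Inoue's argument, this one needs no refinement by rows and no determinant, and it reaches the product directly.

One could also start from $V_n(x)=\det\bigl(\binom{x_i}{j-1}\bigr)$ and sum row by row. That route needs the Vandermonde evaluation, a change to the binomial basis, and a row reduction along the tree whose sign must be matched with (1). Here Lemma 1 costs about as much as the usual proof of the Vandermonde evaluation alone, and the sign (1) is read off from one term.

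## 5. Refinements from the same lemma

Inoue's approach also keeps track of the entries in each row and handles graphs that are not trees. We show that Lemma 2 gives such refinements too, so the brevity of §3 does not come from giving them up. No novelty is claimed for the statements.

Fix symmetric functions $\varphi_m:\mathbb Z^m\to\mathbb Q$. Let $L_\varphi(\mathcal T,x)$ be the signed count in which each chain has the additional weight $\prod_m\varphi_m(x^{(m)})$. For instance, indicator functions $\varphi_m$ can prescribe the multiset of entries of each row.

**Proposition.**

(a) *$L_\varphi(\mathcal T,x)$ is antisymmetric in $x$ and independent of the tree sequence $\mathcal T$.*

(b) *Allow each $T_m$ to be any loopless directed multigraph with $m$ vertices and $m-1$ numbered edges, giving non-trees the sign $1$. If some $T_m$ is not a tree, then $L_\varphi(\mathcal T,x)=0$.*

*Proof.* We prove both parts by induction, the case $n=1$ being trivial. Let $n\ge2$. By induction, $f(y)=L_\varphi(\mathcal T',y)$ is antisymmetric. Define

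$$
G(y)=(-1)^{\#\{j\,:\,y_j<0\}}\sum_z f(z),
$$

where $z\in\mathbb Z^{n-1}$ ranges over $\min(0,y_j)\le z_j<\max(0,y_j)$ for all $j$. Then $G$ is antisymmetric and $DG=f$. Put

$$
F(x)=\sum_{i=1}^n(-1)^{i-1}G(x_1,\dots,x_{i-1},x_{i+1},\dots,x_n).
$$

Exchanging two adjacent arguments negates $F$, so $F$ is antisymmetric. The first term of $F(c,y)$ is $G(y)$. Every other term omits some $y_j$ and is therefore killed by $D$. Hence $DF(c,y)=f(y)$ for every $c$.

Suppose $T_n$ is a tree. The weighted form of (3) and Lemma 2 give

$$
L_\varphi(\mathcal T,x)=\varphi_n(x)F(x).
$$

This is antisymmetric, depends on $\mathcal T$ only through $f$, and vanishes if $f=0$. By induction, this proves (a), and also (b) when $T_n$ is a tree.

Suppose $T_n$ is not a tree. Its underlying multigraph then contains a cycle, and we choose $r$ on that cycle. The telescoping step uses no property of the graph, so $L_\varphi(\mathcal T,x)$ is $\varphi_n(x)$ times (2). The component of $r$ has at least as many edges as vertices, so its edges cannot choose distinct endpoints other than $r$. Every term of (2) therefore vanishes. ∎

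## References

[1] H. Cohn, M. Larsen and J. Propp, *The shape of a typical boxed plane partition*, New York J. Math. 4 (1998), 137–165.

[2] I. Fischer, *A method for proving polynomial enumeration formulas*, J. Combin. Theory Ser. A 111 (2005), 37–58.

[3] I. Fischer, *Sequences of labeled trees related to Gelfand–Tsetlin patterns*, Adv. in Appl. Math. 49 (2012), 165–195; arXiv:1104.0568.

[4] I. Fischer and M. Konvalinka, *A bijective proof of the ASM theorem, Part I: the operator formula*, Electron. J. Combin. 27(3) (2020), P3.35; arXiv:1910.04198.

[5] M. Fulmek, *Enumeration of symmetric Gelfand–Tsetlin patterns by linear algebra*, arXiv:1912.12692.

[6] T. Inoue, *New bijective proofs pertaining to alternating sign matrices*, Electron. J. Combin. 33(1) (2026), P1.9; arXiv:2306.00413.

Section and statement numbers for [3], [4] and [6] refer to the arXiv versions.
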